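\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ab}{\bar\alpha}
\begin{document}

\begin{center}
{\Large The Entropy of a Scalar Field in a Charged Kerr Black Hole\\
without the WKB Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine every divergent term in the brick wall entropy of a scalar
field of mass $\mu$ which co-rotates with a nonextreme charged Kerr black
hole. The exact normal modes are used and all remainders are estimated.
At any temperature we prove that
$S=\sigma\oint dA/\epsilon^2+\sigma'\ell+(\mu^2A_H/8\pi)\ln\ell+S_0+o(1)$,
where $\epsilon$ is the proper distance from the horizon to the wall,
$\ell\sim\ln(1/\epsilon)$, $A_H$ is the horizon area and $S_0$ is finite.
The coefficient $\sigma$ depends only on $T/T_H$ and is always smaller than
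its WKB value. The coefficient $\sigma'$ is found in closed form, and for
$\mu=0$, $T=T_H$ it equals that of the conical singularity method. The
double logarithm is absent from both the WKB and the conical formulas.
\end{abstract}

\section{Introduction}

Since the work of Bekenstein \cite{Bek} and Hawking \cite{Haw} a black hole
has been assigned an entropy equal to a quarter of its horizon area. In 1985
't~Hooft \cite{tH} obtained an area law from ordinary statistical mechanics,
by counting the modes of a field which vanishes on a ``brick wall'' at a
small proper distance $\epsilon$ from the horizon. Lee and Kim \cite{LK}
carried this over to the charged Kerr black hole. For a co-rotating field
enclosed inside the velocity of light surface they found the leading
behavior $S\approx N'A_H/\epsilon^2$. Both calculations replace the number
of modes by the WKB phase volume.

Later work on the rotating hole concerned the logarithmic term. Mann and
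Solodukhin \cite{MS} computed it by the conical singularity method. Their
value was recovered with a Pauli--Villars regulator by Jing and Yan
\cite{JY}, who used the WKB method, and by Frolov and Fursaev \cite{FF}, who
used a local heat kernel expansion. Cognola \cite{Cog} found a different
value from a near-horizon approximation of the metric. None of these
calculations uses the spectrum of the field between the walls.

The WKB count, which is still in use \cite{GJG}, has no small parameter in
this problem, because the thermal wavelength at the wall is of order
$\epsilon$. Higher WKB orders \cite{SSS} and boundary terms \cite{AE} are as
large as the leading term. Lenz, Ohta and Yazaki \cite{LOY} expressed the
area term in Rindler space through the zeros of a Bessel function, evaluated
it numerically, and found it far below 't~Hooft's value. They also treated
de~Sitter space. Exact mode sums have been computed numerically for
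nonrotating black holes \cite{GKP}, while the Kerr modes have been studied
in a near-horizon approximation \cite{KP}. In two dimensions the massless
model is solvable, and Frolov, Fursaev and Zelnikov \cite{FFZ} found there a
term $-\frac12\ln\ln(1/\epsilon)$.

In this paper we treat the model of ref.~\cite{LK} without approximating the
metric or the spectrum. We obtain the entropy up to a term which has a
finite limit as the wall approaches the horizon. The result,
Eq.~(\ref{S}), holds for all nonextreme values of the rotation and the
charge, all field masses and all temperatures. It shows that the Rindler
coefficient of ref.~\cite{LOY} governs the rotating hole, and that the true
spectrum gives the logarithm of ref.~\cite{MS}. It also shows that there is
exactly one further divergence, a double logarithm proportional to
$\mu^2A_H$. To our knowledge neither this term nor a controlled derivation
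of the other two for a rotating black hole has been given before.

\section{The Mode Sum of a Single Rindler Channel}

Near a nonextreme horizon each angular mode moves in an exponential
potential. We study this one-dimensional system first, since the black hole
problem will be reduced to it. The letters $C,c,N$ denote positive constants
which may change from line to line. They may depend on the black hole, the
outer wall, $\mu$, $T$ and the order of a derivative, but not on the mode or
on the position of the inner wall. We write $A\simeq B$ when {\em $A-B$ has
a finite limit as $\ell\to\infty$}.

Let $\kappa$ be the surface gravity, $T_H=\kappa/2\pi$, $\tau=T/T_H$ and
$b=2\pi/\tau$. An oscillator of frequency $\kappa\nu$ contributes
\be
f_Z(\nu)=-\ln(1-e^{-b\nu}),\qquad f_S(\nu)=f_Z(\nu)+\frac{b\nu}{e^{b\nu}-1}
\ee
to $\ln Z$ and $S$ respectively. Let $f$ be either function and put $w=-f'$,
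so that $w_Z=b/(e^{b\nu}-1)$ and $w_S=b^2\nu/[4\sinh^2(b\nu/2)]$. In both
cases $w>0$, $w-1/\nu$ is bounded on $(0,1)$, and
$|\nu^if^{(i)}|\le Ce^{-c\nu}$ for $i\ge1$. Of the moments
$W_q=\pi^{-1}\int_0^\infty\nu^{q+1}w\,d\nu$ we need
\be
(W_0,W_2)=\Big(\frac{\tau}{12},\frac{\tau^3}{120}\Big)\ \ \mbox{for }f_Z,
\qquad
(W_0,W_2)=\Big(\frac{\tau}{6},\frac{\tau^3}{30}\Big)\ \ \mbox{for }f_S.
\label{W}
\ee

We begin with a formula for staircase functions. Suppose that
$\vartheta_\ell(\nu)=\nu\ell+\delta_\ell(\nu)$, where
$|\delta_\ell|\le C\nu(1+\nu)^N$ and $\delta_\ell$ converges pointwise as
$\ell\to\infty$. Then for $q=0,1,2,\dots$
\be
\int_0^\infty\nu^qw\,\lfloor\vartheta_\ell/\pi\rfloor\,d\nu
\simeq W_q\,\ell-\tfrac12\delta_{q0}\ln\ell .
\label{stair}
\ee
To see this let $g\ge0$ be integrable. Dominated convergence and the
Riemann--Lebesgue lemma give $\int g\,e^{2in\vartheta_\ell}d\nu\to0$ for
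integers $n\neq0$. The fractional part $\{t\}$ lies between trigonometric
polynomials whose means are arbitrarily close to $\frac12$, so
$\int g\{\vartheta_\ell/\pi\}d\nu\to\frac12\int g\,d\nu$. This proves
(\ref{stair}) for $q\ge1$. For $q=0$ and $\delta_\ell=0$ it gives
$\int w\{\nu\ell/\pi\}d\nu\simeq\int_0^{\ell/\pi}\{t\}dt/t\simeq\frac12\ln\ell$.
When $\delta_\ell$ is restored, the change of the integral over $\nu>\nu_0$
converges for the same reason. The change over $\nu<\nu_0<1$ is at most
\[
C\int_0^{\nu_0}\Big(\Big\lfloor\frac{\nu(\ell+C)}{\pi}\Big\rfloor
-\Big\lfloor\frac{\nu(\ell-C)}{\pi}\Big\rfloor\Big)\frac{d\nu}{\nu}
=C\int_{\nu_0(\ell-C)/\pi}^{\nu_0(\ell+C)/\pi}\frac{\lfloor t\rfloor}{t}\,dt
=O(\nu_0)
\]
uniformly in $\ell$. Since $\nu_0$ is arbitrary, (\ref{stair}) follows.

Now let $\nu_1(X)<\nu_2(X)<\cdots$ be the positive eigenfrequencies of
\be
-u''+e^{2x}u=\nu^2u\quad(x>X),\qquad u(X)=0 .
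\label{rind}
\ee
They are the roots of $K_{i\nu}(e^X)=0$. By the Hellmann--Feynman formula
$d\nu_n^2/dX=2\langle e^{2x}\rangle$, and therefore
\be
\nu_n>e^X,\qquad 0<\nu_n'<\nu_n .
\label{HF}
\ee
Let $n(\nu,X)$ be the number of $\nu_n(X)$ below $\nu$. If
$\xi_1(\nu)>\xi_2(\nu)>\cdots$ are the positive zeros of $K_{i\nu}$, then
$\ln\xi_n$ is the inverse function of $\nu_n$, and $n(\nu,X)$ is also the
number of $\xi_n(\nu)$ above $e^X$. We define
\be
F_q(X)=\int_0^\infty\nu^qw\,n(\nu,X)\,d\nu=\sum_nf_q(\nu_n(X)),
\qquad f_q(\nu)=\int_\nu^\infty t^qw(t)\,dt .
\ee

To estimate these sums we use the solution
\be
\varphi=e^{i\nu x}\Pi,\qquad
\Pi(x,\nu)=\sum_{n\ge0}\frac{(e^{2x}/4)^n}{n!\,(1+i\nu)_n},
\ee
whose Wronskian is ${\rm Im}(\bar\varphi\varphi')=\nu$ for real $\nu$. The
function $K_{i\nu}(e^X)$ is a positive multiple of $\sin\Theta$, where
\be
\Theta(\nu,X)=-\nu X+\nu\ln2+\arg\Gamma(1+i\nu)-\arg\Pi(X,\nu).
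\ee
With $X_-=\max(-X,0)$ we claim that
\be
|\partial_X^i\nu_n|\le\frac{C\nu_n(1+\nu_n)^N}{1+X_-}\qquad(i\ge1).
\label{der}
\ee

First let $X\le-X_0$ with $X_0$ large. In the strip
$|{\rm Im}\,\nu|\le\frac12$ we have $\Pi=1+O(e^{2X})$. Hence $\arg\Pi$,
which is odd in $\nu$, is $O(e^{2X})$ together with all its derivatives.
Also $\partial_\nu\arg\Gamma(1+i\nu)\ge-0.578>-\ln2$. Thus
$\Theta_\nu\ge|X|$ and $|\partial_X^i\Theta|\le C\nu$, and the remaining
derivatives of order two or more are bounded. Differentiating
$\Theta(\nu_n,X)=n\pi$ repeatedly, we obtain (\ref{der}) by induction on
$i$.

Next let $-X_0\le X<\ln\nu$. Take $\varphi$ at a complex frequency within
$1/(2+2\nu)$ of $\nu$. For $-X_0\le x\le0$ the series gives
$|\varphi|+|\varphi'|\le C(1+\nu)$. For $0\le x\le\ln\nu$ the quantity
${\cal E}=|\varphi'|^2+(1+\nu^2-e^{2x})|\varphi|^2$ obeys
${\cal E}'\le4|\varphi\varphi'|\le2{\cal E}$. So
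$|\varphi|+|\varphi'|\le C(1+\nu)^2$ at $x=X$. Cauchy's estimate and the
differential equation bound all derivatives of $\varphi$ by powers of
$1+\nu$. The same is true of the derivatives of $\Theta$, since
$|\varphi|\ge\nu/|\varphi'|$ for real $\nu$. At $\nu=\nu_n$, (\ref{HF}) gives
$|\Theta_\nu|=|\Theta_X|/\nu_n'\ge|\varphi|^{-2}$. Implicit differentiation
again yields (\ref{der}).

For $X\le-X_0$ we have $n=\lfloor\Theta/\pi\rfloor$ away from the jumps, and
$n$ decreases with $X$. Together with (\ref{HF}) this gives, for all $X$ and
any fixed $c>0$,
\be
\Big|n(\nu,X)-\frac{\nu X_-}{\pi}\Big|\le C(1+\nu)^2,\qquad
\sum_ne^{-c\nu_n}\le C(1+X_-)\exp(-ce^X/2).
\label{count}
\ee
From (\ref{stair}), (\ref{der}) and (\ref{count}) we conclude that
\be
F_q(-\ell)\simeq W_q\,\ell-\tfrac12\delta_{q0}\ln\ell,\qquad
|F_q^{(i)}(X)|\le C\exp(-ce^X)\quad(i\ge1).
\label{F}
\ee
If a function converges at infinity and all its derivatives are bounded,
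then its derivatives tend to zero. Hence each $F_q^{(i)}$ with $i\ge1$ has a
limit as $X\to-\infty$. The term $-\frac12\ln\ell$ is the one found in two
dimensions in ref.~\cite{FFZ}.

In the black hole the effective position of the wall will depend on the
frequency. Let $k$ be large, $|u|\le C/k$ and $|v|\le C/k^2$. Put
$\eta(\nu)=(u\nu+v\nu^2)\chi(\nu k^{-1/10})$, where $\chi$ is smooth, equals
$1$ on $[0,1]$ and vanishes beyond $2$. Then, uniformly in $X$,
\be
\int_0^\infty w\,n(\nu,X+\eta(\nu))\,d\nu
=F_0+uF_1'+vF_2'+\tfrac12u^2F_2''+O(k^{-27/10}),
\label{shift}
\ee
with the $F_q$ taken at $X$. Indeed, $|\nu^i\eta^{(i)}|\le Ck^{-9/10}$.
Write $\eta_n=\eta\circ\nu_n$ and $\phi_n=f\circ\nu_n$. By (\ref{HF}) we
have $|\eta_n'|<\frac12$, so the equation $Y=X+t\eta_n(Y)$ has a unique
solution $Y_n(t)$ for $0\le t\le1$. The left side of (\ref{shift}) equals
$\sum_n\phi_n(Y_n(1))$. At $t=0$ the first two $t$-derivatives of
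$\phi_n(Y_n)$ are $\eta_n\phi_n'$ and $(\eta_n^2\phi_n')'$. By (\ref{der}),
$|\partial_t^iY_n|\le Ck^{-9i/10}(1+\nu_n(Y_n))^N$. The third derivative of
$\phi_n(Y_n)$ is therefore at most
$Ck^{-27/10}e^{-c\nu_n(X-1)}/(1+X_-)$, and by (\ref{count}) its sum is
$O(k^{-27/10})$. The same bounds allow us to set $\chi=1$ in the first two
derivatives, with an error $O(\exp(-ck^{1/10}))$. Their sums become
$uF_1'+vF_2'$ and $u^2F_2''+2uvF_3''+v^2F_4''$, and Taylor's formula gives
(\ref{shift}).

The area coefficient will be
\be
\sigma(\tau)=\frac1{2\pi}\int_{-\infty}^\infty e^{2X}F_0(X)\,dX
=\frac1{4\pi}\int_0^\infty w(\nu)\sum_n\xi_n(\nu)^2\,d\nu ,
\label{sigma}
\ee
which is the Rindler expression of ref.~\cite{LOY}. It can be bounded by
Berezin's convexity argument \cite{Ber}. The function
$\lambda\mapsto f(\sqrt\lambda)$ is strictly convex, because $w/\nu$
decreases. Extend the normalized eigenfunctions $u_n$ of (\ref{rind}) by
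zero, and let ${\cal H}=-\partial_x^2+e^{2x}$ on the whole line. This
operator has continuous spectrum, so Jensen's inequality gives
$f(\nu_n)<\langle u_n,f(\sqrt{\cal H})u_n\rangle$. Summing over the
orthonormal $u_n$ and using the Kontorovich--Lebedev resolution of
${\cal H}$, we get
\[
F_0(X)<\frac2{\pi^2}\int_X^\infty dx\int_0^\infty d\nu\,f(\nu)\,
\nu\sinh(\pi\nu)K_{i\nu}(e^x)^2 .
\]
Since $\int_0^\infty\xi K_{i\nu}(\xi)^2d\xi=\pi\nu/(2\sinh\pi\nu)$, this
gives $4\pi\sigma<\pi^{-1}\int\nu^2f\,d\nu=W_2/3$. For the entropy,
\be
0<\sigma_S(\tau)<\frac{\tau^3}{360\pi}.
\label{bound}
\ee
The right side is 't~Hooft's WKB coefficient.

\section{The Normal Modes of a Co-rotating Scalar Field}

With $z=\cos\theta$ and $s=\sin^2\theta$, the charged Kerr metric reads
\be
ds^2=-\frac\Delta\Sigma(dt-as\,d\phi)^2
+\frac s\Sigma\big[(r^2+a^2)d\phi-a\,dt\big]^2
+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2 .
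\ee
Here $\Sigma=r^2+a^2z^2$ and $\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-)$. We
take $a\ge0$ and $a^2+Q^2<M^2$, and use the notation
\be
D=r_+-r_-,\quad\kappa=\frac{D}{2(r_+^2+a^2)},\quad
\Omega_H=\frac a{r_+^2+a^2},\quad\alpha=a\Omega_H<\frac12,\quad\ab=1-\alpha .
\ee
We also write $\Sigma_+=\Sigma(r_+,z)$ and
$p=1-\alpha s=\Sigma_+/(r_+^2+a^2)$. Note that $r_+^2\Omega_H^2=\alpha\ab$
and $A_H=4\pi(r_+^2+a^2)$.

The field is real, obeys $(\Box-\mu^2)\Phi=0$ with $\mu\ge0$, and vanishes
at $r=r_++h$ and at $r=L$. As in refs.~\cite{FT,LK}, the outer wall lies
inside the velocity of light surface, so that
$\partial_t+\Omega_H\partial_\phi$ is timelike for $r_+<r\le L$. On the
equator this condition reads
\be
\Omega_H^2(r^2-r_+^2)^2\le(1-c)\,\ab^2\Delta\qquad(r_+\le r\le L).
\label{vls}
\ee

Put $\Phi=e^{-iEt+im\phi}\Psi(r,z)$ with $E=\kappa\nu+m\Omega_H$, so that
$\kappa\nu$ is the co-rotating frequency. The mode equation is the
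variational equation of
\[
{\cal I}_\nu[\Psi]=\int dr\,dz\Big\{\Delta|\Psi_r|^2+s|\Psi_z|^2
+\Big[\frac{(m-aEs)^2}s-\frac{((r^2+a^2)E-am)^2}\Delta+\mu^2\Sigma\Big]
|\Psi|^2\Big\}.
\]
This is a real quadratic polynomial in $\nu$. Its constant term is positive
by (\ref{vls}). Its leading coefficient is negative, because
$\Delta<r^2+a^2$. A mode has ${\cal I}_\nu=0$. Therefore $\nu$ is real and
nonzero, and $\partial_\nu{\cal I}_\nu<0$ if $\nu>0$. The modes with $\nu>0$
are thus the modes of positive Klein--Gordon norm. The quantity we want,
$\ln Z$ or $S$, is the sum $G=\sum f(\nu)$ over them.

The variables separate, $\Psi=R(r)\psi(z)$. The angular equation is
\be
-(s\psi')'+\Big[\frac{(m-aEs)^2}s+\mu^2\Sigma_+\Big]\psi=\lambda_j(\nu)\psi,
\qquad j=(l,m).
\label{ang}
\ee
For fixed $m$ its eigenvalues are simple and its eigenfunctions are
complete. Let $k=k_j=\sqrt{\lambda_j(0)}$, which is even in $m$. From
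$p^2/s\ge\ab^2$ and $\lambda_j'=-2a\kappa\langle m-aEs\rangle$, where the
brackets denote the average with weight $\psi^2$, we get
\be
|m|\le k/\ab,\qquad\big|\sqrt{\lambda_j(\nu)}-k\big|\le a\kappa\nu .
\label{apriori}
\ee
In the radial equation we set $y=e^x=\sqrt{(r-r_+)/(r-r_-)}$ and
$\rho=(r-r_+)/D=y^2/(1-y^2)$. It becomes $R_{xx}=(U-\nu^2)R$ with
\be
U=4\rho(1+\rho)\big[\lambda_j(\nu)+\mu^2(r^2-r_+^2)\big]
-4\nu E(r+r_+)\rho-4E^2(r+r_+)^2\rho^2 .
\label{U}
\ee
The walls are at $x_h$ and $x_L$, and our large parameter is
\be
\ell=-\ln(2y_h)=\frac12\ln\frac{D+h}{4h}.
\label{ell}
\ee
By (\ref{vls}) and (\ref{apriori}) we have, for all $x\le x_L$,
\be
ck^2y^2\le U|_{\nu=0}\le C(1+k^2)y^2,\qquad
\big|U-U|_{\nu=0}\big|\le C\nu(k+\nu)y^2 .
\label{Ub}
\ee

Let $n_j(\nu)$ be the number of frequencies of channel $j$ in $(0,\nu)$, so
that
\be
G=\sum_jG_j,\qquad G_j=\int_0^\infty w\,n_j\,d\nu .
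\ee
Each Dirichlet eigenvalue of $-\partial_x^2+U-\nu^2$ is positive at $\nu=0$.
Where it vanishes, its $\nu$-derivative is a positive multiple of
$\partial_\nu{\cal I}_\nu[R\psi]$ and so is negative. Hence $n_j(\nu)$ is
the number of negative eigenvalues. By Sturm's theorem this is the number of
zeros in $(x_h,x_L)$ of the solution $R$ with $R(x_L)=0$.

We first treat a fixed channel. Define the Pr\"ufer angle by
$\tan\vartheta=-\nu R/R_x$ and $\vartheta(x_L)=0$. Then $\vartheta\ge0$ for
$x\le x_L$, and
\be
\vartheta_x=-\nu+\frac U\nu\sin^2\vartheta,\qquad
n_j=\lfloor\vartheta(x_h)/\pi\rfloor
\ee
away from the jumps. For $\nu\ge1$, (\ref{Ub}) gives
$|\vartheta(x_h)-\nu\ell|\le C(k+\nu)^2$, and so
\be
|n_j(\nu)-\nu\ell/\pi|\le C(k+\nu)^2\qquad(\nu\ge1).
\label{crude}
\ee
For $\nu\le1$ it gives $-\vartheta_x\le\nu+C_jy^2\vartheta$, whence
$\vartheta\le C_j\nu(x_L-x)$ by Gronwall's inequality. Then
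$\int_{-\infty}^{x_L}|U|\sin^2\vartheta\,dx/\nu\le C_j\nu$. Thus
$\vartheta(x_h)$ satisfies the hypotheses of (\ref{stair}), and
\be
G_j\simeq F_0(-\ell)\qquad\mbox{for each fixed }j.
\label{fixed}
\ee

To sum over $j$ we need $G_j$ for large $k$, with an error that is summable
uniformly in $h$. Let $k\ge k_0$ with $k_0$ large, and let
$0\le\nu\le k^{1/10}$.

The angular eigenvalue is not accessible to ordinary perturbation theory in
$\nu$, since the perturbation and the level spacing are both of order $k$.
We use a hypervirial identity \cite{Hir} instead. Put
\[
\hat m=m/\sqrt{\lambda_j},\quad\hat E=aE/\sqrt{\lambda_j},\quad
V=s-(\hat m-\hat Es)^2,\quad{\cal V}=\lambda_jV-\mu^2\Sigma_+s,\quad
{\cal D}=s\partial_z .
\]
Equation (\ref{ang}) is ${\cal D}^2\psi+{\cal V}\psi=0$, which implies
${\cal D}^3\psi^2+4{\cal V}{\cal D}\psi^2+2({\cal D}{\cal V})\psi^2=0$. We
multiply by $g/s$, with $g$ smooth on $[-1,1]$, and integrate by parts. The
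boundary terms vanish because $\psi^2$ is smooth and ${\cal V}\psi^2=0$ at
$z=\pm1$. The result is
\be
\big|\langle Vg'+\tfrac12V'g\rangle\big|\le C\|g\|_{C^3}/\lambda_j .
\label{vir}
\ee
By (\ref{apriori}) the point $(\hat m,\hat E)$ lies within $O(\nu/k)$ of the
segment $\hat E=\alpha\hat m$, $|\hat m|\le1/\ab$. Near this segment
$V=(z_0^2-z^2)P$, where
\[
P=B-\hat E^2s,\qquad z_0^2=1-\frac{\hat m^2}B,\qquad
B=\frac12\Big(1+2\hat m\hat E+\sqrt{1+4\hat m\hat E}\Big).
\]
On the segment $P(0)>0$ and $V(0)\ge0$, so $0\le z_0^2\le1$ and
$\hat E^2\le\alpha^2B$. It follows that ${\rm Re}\,P\ge(1-4\alpha^2)B$ in
the complex disk $|z|^2\le3$. In a fixed neighborhood of the segment we
therefore have $|z_0^2|\le\frac32$, and ${\rm Re}\,P\ge c$ in that disk.

Let ${\cal T}g=(z_0^2-z^2)g'-zg$. Iterating
${\cal T}z^{2n-1}=(2n-1)z_0^2z^{2n-2}-2nz^{2n}$, we find polynomials $g_n$
with
\[
z^{2n}=4^{-n}\binom{2n}{n}z_0^{2n}+{\cal T}g_n,\qquad
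\|g_n\|_{C^3}\le Cn^4(3/2)^n .
\]
An even function $A$ which is analytic and bounded in the disk has
coefficients of $z^{2n}$ of size $O(3^{-n})$. Hence $A=[A]+{\cal T}g_A$ with
a constant $[A]$ and $\|g_A\|_{C^3}\le C\sup|A|$. For real $z_0$, $[A]$ is
the mean of $A(z_0\cos t)$ over $t$, so $[P^{-1/2}]\neq0$ near the segment.
The ratio $\overline{z^2}=[z^2P^{-1/2}]/[P^{-1/2}]$ is thus a smooth function
of $(\hat m,\hat E)$. Choose $A=(z^2-\overline{z^2})P^{-1/2}$ and
$g=g_AP^{-1/2}$. Then
$Vg'+\frac12V'g=P^{1/2}{\cal T}g_A=z^2-\overline{z^2}$, and (\ref{vir})
gives $\langle z^2\rangle=\overline{z^2}+O(k^{-2})$. Consequently
\be
\frac{d\sqrt{\lambda_j}}{d\nu}=H(\hat m,\hat E)+O(k^{-2}),\qquad
H=-a\kappa\big(\hat m-\hat E+\hat E\,\overline{z^2}\big),
\ee
where $H$ is smooth and odd, and
$(\hat m,\hat E)=(m,\alpha m+a\kappa\nu)/\sqrt{\lambda_j}$. One integration
gives $\sqrt{\lambda_j}=k+H_0\nu+O((1+\nu)^2/k)$ with
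$H_0=H(m/k,\alpha m/k)$. Inserting this and integrating again, we get
$\sqrt{\lambda_j}=k+H_0\nu+H_1\nu^2/k+O((1+\nu)^3/k^2)$, with $H_1$ bounded
and independent of $\nu$. For the combination
\be
\Lambda_j(\nu)=\lambda_j(\nu)-2r_+\nu E
\ee
this means
\be
\tfrac12\ln\Lambda_j(\nu)=\ln k+u_j\nu+v_j\nu^2+O\big((1+\nu)^3/k^3\big),
\label{Lam}
\ee
where $u_j=O(1/k)$ is odd in $m$ and $v_j=O(1/k^2)$.

We turn to the radial equation. Expanding (\ref{U}) in $y$, we have
\be
U=4\Lambda_jy^2+24\gamma_jk^2y^4+O(k^{11/10}y^4+k^2y^6),\qquad
\gamma_j=\frac13\Big(1-2\alpha\ab\frac{m^2}{k^2}\Big).
\label{gam}
\ee
In the region $x\le x_1=-\frac45\ln k$ we remove the $y^4$ term by the
Liouville transformation $\tilde x=x+\gamma_jy^2$,
$\tilde R=\tilde x_x^{1/2}R$. It gives
$\tilde R_{\tilde x\tilde x}=(\tilde U-\nu^2)\tilde R$ with
$\tilde U-\nu^2=\tilde x_x^{-2}\big(U-\nu^2+\frac12\{\tilde x,x\}\big)$,
where the Schwarzian derivative is $\{\tilde x,x\}=8\gamma_jy^2+O(y^4)$.
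With $\tilde y=e^{\tilde x}$ and $\tilde k^2=\Lambda_j+\gamma_j(1+\nu^2)$
one finds
\be
\tilde U=4\tilde k^2\tilde y^2+24\gamma_j(k^2-\Lambda_j)\tilde y^4
+O(k^{11/10}y^4+k^2y^6)
=4\tilde k^2\tilde y^2\big(1+O(k^{-5/2})\big).
\ee
Put $k_\pm=\tilde k(1\pm C_1k^{-5/2})$ and $U_\pm=4k_\pm^2\tilde y^2$. If
$C_1$ is large enough, $\pm(U_\pm-\tilde U)\ge k^{-1/2}y^2$ for $x\le x_1$.
We shall compare $\tilde R$ with the solutions $K_{i\nu}(2k_\pm\tilde y)$
belonging to $U_\pm$.

For $x\ge x_1-1$, (\ref{Ub}) gives $U-\nu^2\ge ck^{2/5}$, so $R$ has no zero
there apart from $x_L$. If a positive solution of $R''=WR$ with $W>0$
vanishes at the right end of its interval or decays at infinity, comparison
with constant potentials gives
\[
\inf_{x'\ge x}\sqrt{W(x')}\le-R'/R\le1+\max_{[x,x+1]}\sqrt W .
\]
Let $\Xi$ and $\Xi_\pm$ be minus the logarithmic $\tilde x$-derivatives of
$\tilde R$ and of the two Bessel functions. On $x_1-1\le x\le x_1$ all three
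lie between $ck^{1/5}$ and $Ck^{1/5}$, and
\[
(\Xi_\pm-\Xi)'=(\Xi_\pm+\Xi)(\Xi_\pm-\Xi)-(U_\pm-\tilde U).
\]
Integrating from right to left, we find at $x=x_1-1$
\[
\pm(\Xi_\pm-\Xi)\ge ck^{-23/10}-Ck^{1/5}\exp(-ck^{1/5})>0 .
\]
To the left of this point Sturm's comparison theorem places the $n$-th zero
of $\tilde R$ between the $n$-th zeros of the two Bessel functions. Therefore
\be
n(\nu,-\ell+\gamma_jy_h^2+\ln k_+)\le n_j(\nu)\le
n(\nu,-\ell+\gamma_jy_h^2+\ln k_-).
\label{brack}
\ee
If $x_h>x_1$ all three numbers vanish, so (\ref{brack}) holds in that case
too.

By (\ref{Lam}),
\[
\ln k_\pm=\ln k+\frac{\gamma_j}{2k^2}+u_j\nu
+\Big(v_j+\frac{\gamma_j}{2k^2}\Big)\nu^2+O(k^{-5/2}).
\]
Since $n$ is monotone in $X$, the last term may be replaced in (\ref{brack})
by the constant $\pm Ck^{-5/2}$. Both bounds then have the form treated in
(\ref{shift}). For $\nu>k^{1/10}$ the counting functions in (\ref{shift})
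differ from $n_j$ by at most $C(k+\nu)^2$, by (\ref{count}) and
(\ref{crude}). That range thus causes an error $O(\exp(-ck^{1/10}))$. With
$X_j=-\ell+\ln k_j$ we arrive at
\begin{align}
G_j&={\cal F}_j(X_j+\gamma_jy_h^2)+O(k_j^{-5/2}),\label{Gj}\\
{\cal F}_j&=F_0+u_jF_1'+v_jF_2'+\tfrac12u_j^2F_2''
+\frac{\gamma_j}{2k_j^2}(F_0'+F_2'),\label{calF}
\end{align}
uniformly in $h$.

\section{The Partition Function and the Entropy}

The sum over $j$ requires two standard facts. Let
$-(\nabla-i{\cal A})^2+\hat V$ be a self-adjoint operator with smooth
coefficients on a sphere with a smooth metric, and let $\Lambda_j$ be its
eigenvalues. Its heat trace is $c_0/t+c_1+O(t)$, where \cite{Vas}
\be
c_0=\frac{\rm Area}{4\pi},\qquad c_1=\frac13-\frac1{4\pi}\int\hat V .
\label{heat}
\ee
The first fact concerns the zeta function of a positive operator of this
kind. Its only pole is at $1$, with residue $c_0$, its value at $0$ is
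$c_1$, and it grows at most polynomially in vertical strips \cite{DG}.
Moving the contour in Perron's formula to real part $-\frac12$, one gets for
a large enough integer $n$
\be
\sum_j\frac{(\lambda-\Lambda_j)_+^n}{n!}
=\frac{c_0\lambda^{n+1}}{(n+1)!}+\frac{c_1\lambda^n}{n!}+O(\lambda^{n-1/2})
\qquad(\lambda\ge1).
\label{riesz}
\ee
Adding a constant to $\hat V$ shows that (\ref{riesz}) does not need
positivity. The second fact is the local Weyl law \cite{Hor}. For a
classical pseudodifferential operator of order zero, the sum of its
expectation values in the states with $\Lambda_j\le\lambda$ equals
$c_0\lambda$ times the mean of its principal symbol over the unit cosphere
bundle, up to $O(\sqrt\lambda)$.

The $\Lambda_j(\nu)$ of the last section are the eigenvalues of such an
operator. To see this, put $m=-i\partial_\phi$ in (\ref{ang}), subtract
$2r_+\nu E$, complete the square in $m$, and use $\sqrt p\,\psi$ as the wave
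function. The metric is $d\theta^2+sp^{-2}d\phi^2$, with area element
$dz\,d\phi/p$, and
\[
{\cal A}=\nu\Big(\frac{a\kappa}p+\frac{r_+\Omega_H}{p^2}\Big)s\,d\phi,\qquad
\hat V=\frac{\nabla^2\sqrt p}{\sqrt p}+\mu^2\Sigma_+
-\nu^2\Big(\frac{2r_+\kappa}p+\frac{\alpha\ab s}{p^2}\Big).
\]
The first term of $\hat V$ has the same integral as
$|\nabla\ln\sqrt p|^2=\alpha^2z^2s/p^2$. In terms of
\[
I_n=\int_0^1\frac{dz}{p^n},\qquad
J_1=\int_0^1\frac{\alpha^2z^2s}{p^3}dz,\qquad
J_2=\int_0^1\frac{\alpha\ab s}{p^3}dz ,
\]
Eq.~(\ref{heat}) becomes
\be
c_0=I_1,\qquad
c_1(\nu)=\frac13-J_1-\frac{\mu^2A_H}{4\pi}+\nu^2(2r_+\kappa I_2+J_2).
\label{c1}
\ee
The operator with eigenvalues $m^2/(1+k^2)$ has order zero, and its symbol
averages to $s/(2p^2)$ over directions. The local Weyl law therefore gives
\be
\sum_{k_0^2\le k_j^2\le\lambda}\gamma_j=\bar\gamma\lambda+O(\sqrt\lambda),
\qquad\bar\gamma=\tfrac13(I_1-J_2).
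\label{weyl}
\ee

Let $\lambda^*$ be a smooth positive function of $\lambda$ which equals $1$
for $\lambda\le1$ and $\lambda$ for $\lambda\ge2$. Put
$g(\lambda)=F_q(-\ell+\frac12\ln\lambda^*)$ and integrate (\ref{riesz})
against $(-1)^{n+1}g^{(n+1)}$. This gives
$\sum_jg(\Lambda_j)=c_0\int_0^\infty g\,d\lambda+c_1g(0)$ plus a remainder.
By Section 2, $g^{(n+1)}$ converges pointwise as $\ell\to\infty$ and is
bounded by $C\lambda^{-n-1}$, so the remainder converges. Replacing
$\lambda^*$ by $\lambda$ in $\int g\,d\lambda$ also makes a convergent
change. Hence
\be
\sum_jF_q\big(-\ell+\tfrac12\ln\Lambda_j(\nu)^*\big)\simeq
2I_1e^{2\ell}\int_{-\infty}^\infty e^{2X}F_q\,dX+c_1(\nu)F_q(-\ell).
\label{trace}
\ee

We can now sum (\ref{Gj}). For the finitely many channels with $k_j<k_0$ we
put $u_j=v_j=\gamma_j=0$, ${\cal F}_j=F_0$ and
$X_j=-\ell+\frac12\ln(k_j^2)^*$. By (\ref{fixed}) each difference
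$G_j-{\cal F}_j(X_j+\gamma_jy_h^2)$ converges as $\ell\to\infty$. Weyl's law
shows that the error $k_j^{-5/2}$ is summable. So by dominated convergence
$G\simeq\sum_j{\cal F}_j(X_j+\gamma_jy_h^2)$. By (\ref{F}), dropping
$\gamma_jy_h^2$ changes this sum by
$y_h^2\sum_j\gamma_jF_0'(X_j)+O(y_h)$, which tends to
$\frac12\bar\gamma\int e^{2X}F_0'\,dX$ by (\ref{weyl}). Thus
\be
G\simeq\sum_j{\cal F}_j(X_j).
\ee

We take the terms of (\ref{calF}) in turn. Equation (\ref{trace}) at $\nu=0$
gives
\be
\sum_jF_0(X_j)\simeq4\pi I_1e^{2\ell}\sigma+c_1(0)F_0(-\ell).
\ee
Terms linear in $u_j$ cancel between $m$ and $-m$. Next, (\ref{Lam}) at
$\nu=1$ shows that
\[
F_2\big(-\ell+\tfrac12\ln\Lambda_j(1)\big)-F_2(X_j)
=(u_j+v_j)F_2'(X_j)+\tfrac12u_j^2F_2''(X_j)+O(k_j^{-3}),
\]
and the remainder converges for each $j$. Subtracting (\ref{trace}) at
$\nu=0$ from (\ref{trace}) at $\nu=1$, we obtain
\be
\sum_j\big[v_jF_2'(X_j)+\tfrac12u_j^2F_2''(X_j)\big]\simeq
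\big(c_1(1)-c_1(0)\big)F_2(-\ell).
\ee
The individual $u_j$ and $v_j$ are therefore never needed. Finally,
(\ref{weyl}) gives
\be
\sum_{k_j\ge k_0}\frac{\gamma_j}{2k_j^2}F_q'(X_j)\simeq
\bar\gamma\int_1^\infty F_q'\big(-\ell+\tfrac12\ln\lambda\big)
\frac{d\lambda}{2\lambda}=-\bar\gamma F_q(-\ell).
\ee
Here the remainder, after an integration by parts, has an integrand which
converges pointwise and is $O(\lambda^{-3/2})$. Collecting the terms,
\be
G\simeq4\pi I_1e^{2\ell}\sigma+\big[c_1(0)-\bar\gamma\big]F_0(-\ell)
+\big[c_1(1)-c_1(0)-\bar\gamma\big]F_2(-\ell).
\label{G}
\ee

It remains to evaluate the coefficients. Since $p=\ab+\alpha z^2$,
\be
I_1=\frac{r_+^2+a^2}{ar_+}\arctan\frac a{r_+},
\ee
with $I_1=1$ at $a=0$. Integrating $(z/p)'$ and $(z/p^2)'$ gives
$2\ab I_2=1+I_1$ and $4\ab I_3=1+3I_2$. With $\alpha s=1-p$ and
$\alpha z^2=p-\ab$ we then find
\[
J_1=\tfrac34+(\tfrac14-\ab)I_2,\qquad J_2=\tfrac14+(\tfrac34-\ab)I_2,\qquad
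\bar\gamma=-\tfrac5{12}+(\ab-\tfrac14)I_2=\tfrac13-J_1 .
\]
Moreover $2r_+\kappa=2\ab-1-Q^2/(r_+^2+a^2)$. Therefore
\be
c_1(0)-\bar\gamma=-\frac{\mu^2A_H}{4\pi},\qquad
c_1(1)-c_1(0)-\bar\gamma=\frac23-\frac{Q^2I_2}{r_+^2+a^2}=\frac23\,{\cal C},
\label{coef}
\ee
where
\be
{\cal C}=1-\frac{3Q^2}{4r_+^2}
\Big(1+\frac{r_+^2+a^2}{ar_+}\arctan\frac a{r_+}\Big).
\ee
The proper radial distance to the wall,
$\epsilon(\theta)=\int_{r_+}^{r_++h}\sqrt{\Sigma/\Delta}\,dr$, depends on
the latitude. The ratio $\epsilon^2/h$ is smooth in $h$ and equals
$4\Sigma_+/D$ at $h=0$. With the horizon area element
$dA=(r_+^2+a^2)dz\,d\phi$ it follows that
\be
\oint\frac{dA}{\epsilon^2}\simeq\frac{\pi DI_1}h\simeq4\pi I_1e^{2\ell}.
\ee

Inserting (\ref{W}), (\ref{F}) and (\ref{coef}) in (\ref{G}), we reach the
main result. {\em Let $a^2+Q^2<M^2$, $\mu\ge0$ and $\tau=T/T_H>0$, and let
the outer wall lie inside the velocity of light surface. Then there are
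finite constants $G_0$ and $S_0$ such that, as $h\to0$,}
\begin{align}
\ln Z&=\sigma_Z(\tau)\oint\frac{dA}{\epsilon^2}
+\Big(\frac{{\cal C}\tau^3}{180}-\frac{\mu^2A_H\tau}{48\pi}\Big)\ell
+\frac{\mu^2A_H}{8\pi}\ln\ell+G_0+o(1),\label{Z}\\
S&=\sigma_S(\tau)\oint\frac{dA}{\epsilon^2}
+\Big(\frac{{\cal C}\tau^3}{45}-\frac{\mu^2A_H\tau}{24\pi}\Big)\ell
+\frac{\mu^2A_H}{8\pi}\ln\ell+S_0+o(1).\label{S}
\end{align}
{\em Here $\sigma_Z$ and $\sigma_S$ are given by (\ref{sigma}) with $w=w_Z$
and $w=w_S$, and $\ell$ is given by (\ref{ell}).} Replacing $\ell$ by
$\ln(r_+/\epsilon)$ at any fixed latitude changes only $G_0$ and $S_0$.

\section{Discussion}

Equation (\ref{S}) confirms the $\epsilon^{-2}$ growth found in
ref.~\cite{LK}, with $A_H/\epsilon^2$ understood as $\oint dA/\epsilon^2$.
The coefficient depends on the black hole only through $T/T_H$. By
(\ref{bound}) the WKB count overestimates it at every temperature. The
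numerical Rindler result in Table~I of ref.~\cite{LOY} corresponds to
$\sigma_S(1)\approx2.42\times10^{-5}$, about $37$ times less than
$1/(360\pi)$. We have shown that the same number applies to every nonextreme
charged Kerr black hole.

The logarithm behaves differently. For $\mu=0$ and $T=T_H$ its coefficient
is ${\cal C}/45$, which is Eq.~(4.12) of ref.~\cite{MS}. The reflecting wall
thus changes the area term by a large factor and leaves the logarithm
intact. The agreement requires the term $\bar\gamma$, which comes from the
$y^4$ part of the potential (\ref{gam}). It would be lost if the radial
potential were truncated at its leading exponential.

The double logarithm comes from the lowest frequencies. Each channel
contributes $-\frac12\ln\ell$, and by (\ref{G}) this is multiplied by the
regularized number of channels $c_1(0)-\bar\gamma$. The curvature of the
sphere, the rotation and the radial correction cancel exactly in that
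number, and only the mass remains. The resulting term is independent of the
temperature, so it does not appear in the co-rotating energy $T(S-\ln Z)$.
For a massive field, subtracting a power and a logarithm of $\epsilon$ is
therefore not enough to make the entropy finite.

All the divergent terms of (\ref{S}) are at most linear in $\mu^2$. They
cancel in any Pauli--Villars combination $\sum_ie_iS(\mu_i)$ with
$\sum_ie_i=\sum_ie_i\mu_i^2=0$, and such a combination has a limit as
$h\to0$. The wall can thus be removed in the regulated theory for the exact
spectrum, as was found within the WKB method in refs.~\cite{DLM,JY}. This
also explains why those calculations are insensitive to the double
logarithm.

We have not evaluated $S_0$, which includes the entropy of the radiation far
from the horizon. Our derivation is for Dirichlet walls at constant $r$ and
for rotation with the angular velocity of the horizon. The estimates are not
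uniform as $\kappa\to0$, so the extreme black hole is not covered.

\end{document}
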